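# Presence and absence of regular solutions to the $p$-Laplace wave equation in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study local solvability of $u_{tt}=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$, $p>2$, in any dimension $n$ and with no assumption on the critical points of the data. For an integer $k>\frac n2+3$, all smooth compactly supported data generate an $H^k$ solution if and only if $p$ is an even integer or $p>k+\frac32$. This solution is unique and depends continuously on the data. For even $p$ it is smooth, whereas for $2<p<4$ there may be no $C^2$ solution at all.

*MSC2020:* 35L80 (35L72, 35L15).

## 1. Introduction

We are concerned with the Cauchy problem
$$
u_{tt}=\operatorname{div}\big(|\nabla u|^{p-2}\nabla u\big)\quad\text{in }Q_T=(0,T)\times X,\qquad u(0)=u_0,\quad u_t(0)=u_1,\tag{1.1}
$$
where $p>2$ and $X$ is either $\mathbb R^n$ or the torus $(\mathbb R/2\pi\mathbb Z)^n$. The speed of propagation is comparable to $|\nabla u|^{(p-2)/2}$, so strict hyperbolicity is lost at each critical point of $u$. Periodic and compactly supported data always have such points, and the classical local theory does not apply to them.

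The existence problem for equations of this type goes back to Lions [8]; see [15] for a later discussion and [14] for the strongly damped equation. The closest results are due to Manfrin [10, 11], who treated $u_{tt}=a(u)\Delta u$, and to Dreher [5], who proved local existence for (1.1) in one space dimension and for large $p$. For even $p$, Gevrey data of small index fall under the general theory of [6]. To our knowledge, when $n\ge2$ there is no $p>2$ for which local existence was known for all data in $C_c^\infty$.

The difficulty is visible already in the linear theory. The equation $u_{tt}=a(t)u_{xx}$ can be ill posed in $C^\infty$ for a smooth $a\ge0$, see [3]. Positive results such as [2, 4, 12, 13] require analyticity, degeneracy of finite order, or a one-sided bound on the time derivative of the coefficient. In (1.1) the coefficient depends on the solution and may vanish to infinite order on an irregular set.

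One step of our argument has a parallel in the study of Lavrentiev's phenomenon. Borowski, Chlebicka, De Filippis and Miasojedow [1] measure a degenerate weight by its rate of decay instead of its smoothness.

**Definition 1.1** ([1]). A function $a\ge0$ belongs to $\mathcal Z^\varkappa$, $\varkappa>0$, if $a(x)\le C(a(y)+|x-y|^\varkappa)$ for all $x,y$. Equivalently, $a$ is comparable to $r^\varkappa$ for a Lipschitz function $r\ge0$.

In [1] this decay compensates $\varkappa$ powers of the gradient of a bounded function that varies on a small scale. We need to compensate two powers:
$$
a=r^\varkappa,\quad |\nabla\Theta|\le \frac Cr\qquad\Longrightarrow\qquad a|\nabla\Theta|^2\le C^2r^{\varkappa-2}.\tag{1.2}
$$
If $\nabla u$ is Lipschitz, then the weight $|\nabla u|^{p-2}$ belongs to $\mathcal Z^{p-2}$, whatever its zero set is. For $p\ge4$, (1.2) therefore lets us use, in energy estimates, cut-off functions that become discontinuous at the critical points of $u$.

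Put $k_0=\lfloor n/2\rfloor+4$, the least integer larger than $\frac n2+3$. Our main result is the following.

**Theorem 1.** *Let $n\ge1$, $p>2$, and let $k\ge k_0$ be an integer. Consider the condition*
$$
p\ \text{ is an even integer}\qquad\text{or}\qquad p>k+\tfrac32.\tag{1.3}
$$

*(i) If (1.3) holds, then for every $(u_0,u_1)\in H^{k+1}(X)\times H^k(X)$ there are $T>0$ and a solution*
$$
u\in W^{3,\infty}(Q_T)\cap H^2(Q_T)\cap L^\infty(0,T;H^k(X))
$$
*of (1.1). It is the only solution in $W^{2,\infty}(Q_T)\cap H^2(Q_T)$. The time $T$ depends only on $n$, $p$ and an upper bound for $\|u_0\|_{H^{k_0+1}}+\|u_1\|_{H^{k_0}}$.*

*(ii) If (1.3) fails, then there is $u_0\in C_c^\infty(X)$ such that (1.1) with $u_1=0$ has no solution in $C^2([0,T]\times X)\cap L^\infty(0,T;H^k(X))$ for any $T>0$. If $p<4$, then it has no solution in $C^2([0,T]\times X)$.*

Since $T$ does not depend on $k$, and the equation converts spatial regularity into regularity in time, we obtain a smooth theory for even exponents.

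**Corollary 1.2.** *If $p\in\{4,6,8,\dots\}$ and $u_0,u_1\in C_c^\infty(X)$, then (1.1) has a solution in $C^\infty([0,T]\times X)$ for some $T>0$.*

Continuous dependence on the data is proved in Theorem 3. In dimensions two and three, Theorem 1 *(i)* applies to $p=4$, $p=6$ and all $p>\frac{13}2$. For non-even $p\in(4,k_0+\frac32]$ we exclude $H^k$ solutions with $k\ge k_0$, but we do not decide whether $C^2$ solutions exist. We do not address global weak solutions.

Let us describe the method. For $p\ge4$ the equation gives $|\nabla u_{tt}|\le C|\nabla u|$, which prevents the coefficient from oscillating in time. We use the usual energy where the coefficient decreases, and Oleinik's multiplier [13] where it increases. This general scheme comes from [5, 10, 11], and splittings of this kind appear in [4, 12]. In [5, 10, 11] the degenerate quantity is a scalar, and its zero set separates the two regions.

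For $n\ge2$ this separation is not available. The vector $\nabla u$ may pass close to the origin without reaching it, and turn by almost $\pi$ in an arbitrarily short time. During the turn the coefficient matrix is not monotone. Our new ingredient is a bounded time function built from the angle between $\nabla u$ and $\nabla u_t$. It grows fast enough to absorb the turn, and (1.2) makes its level sets spacelike. The resulting linear estimate closes the nonlinear problem without a Nash–Moser iteration.

**Organization of the paper.** Section 2 collects notation and tools. Section 3 contains the linear estimate and the proof of Theorem 1 *(i)*. Part *(ii)* is proved in Section 4. Section 5 extends the existence result to double phase systems.

## 2. Preliminaries

The symbols $\nabla$ and $\operatorname{div}$ act in $x$ only, and $\|\cdot\|$ is the norm of $L^2(X)$. Inequalities between symmetric maps are meant in the sense of quadratic forms. We write
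$$
[u]_T=\sup_{0\le t\le T}\big(\|\nabla u(t)\|_{W^{2,\infty}}+\|\nabla u_t(t)\|_{W^{1,\infty}}\big).
$$

For $\delta\in[0,1]$ let $F_\delta(\xi)=(|\xi|^2+\delta^2)^{(p-2)/2}\xi$ and $A_\delta=DF_\delta$. As a function of $(\xi,\delta)$, the field $F_\delta(\xi)$ is homogeneous of degree $p-1$ and smooth away from the origin. Hence
$$
|D^jF_\delta(\xi)|\le C_j(|\xi|^2+\delta^2)^{(p-1-j)/2}.\tag{2.1}
$$
It is a polynomial if $p$ is even, and it is of class $C^3$ in $(\xi,\delta)$ if $p\ge4$. We approximate (1.1) by
$$
u_{tt}=\operatorname{div}F_\delta(\nabla u).\tag{2.2}
$$
For $\delta>0$ this is a smooth hyperbolic system for $(u_t,\nabla u)$, with symmetrizer $\operatorname{diag}(1,A_\delta)$. The next two lemmas are classical.

**Lemma 2.1** ([9, Chapter 2], [16, Chapter 16]). *Let $\delta>0$. For data in $C_c^\infty(X)$, equation (2.2) has a smooth solution on a maximal interval $[0,T_\delta)$, with compact support in $[0,T]\times X$ for each $T<T_\delta$. If $T_\delta<\infty$, then $\|(u_t,\nabla u)(t)\|_{W^{1,\infty}}$ is unbounded on $[0,T_\delta)$.*

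**Lemma 2.2** (Moser's inequality, [16, Chapter 13]). *If $f\in C_c^\infty(X;\mathbb R^d)$ and $m_1+\dots+m_j=m$, then*
$$
\big\|\,|\nabla^{m_1}f|\cdots|\nabla^{m_j}f|\,\big\|\le C\|f\|_{L^\infty}^{j-1}\|f\|_{H^m}.
$$

We also use two inequalities of Gagliardo–Nirenberg type. The second is of the kind studied in [7].

**Lemma 2.3.** *(i) If $f\in H^2(X)\cap W^{2,\infty}(X)$, then $\big\||\nabla f|^2\big\|\le C\|\nabla^2f\|_{L^\infty}\|f\|$.*

*(ii) Let $v\in C_c^\infty(X;\mathbb R^d)$, $\|v\|_{W^{2,\infty}}\le K$, $\sigma\in(0,1)$, and let $k\ge1$ be an integer. Then, for all $\delta>0$,*
$$
\int_X(|v|^2+\delta^2)^{-\sigma/2}|\nabla v|^{2k+2}\,dx\le C(n,d,k,\sigma,K)\,\|\nabla v\|^2.
$$

*Proof.* Part *(i)* follows from
$$
\int|\nabla f|^4=-\int f\operatorname{div}(|\nabla f|^2\nabla f)\le C\|\nabla^2f\|_{L^\infty}\|f\|\,\big\||\nabla f|^2\big\|.
$$
For *(ii)*, let $\Psi(y)=\int_0^y(s^2+\delta^2)^{-\sigma/2}ds$, so that $|\Psi(y)|\le|y|^{1-\sigma}/(1-\sigma)$. The left-hand side is at most a constant times
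$$
\sum_{i,l}\int\Psi'(v_i)(\partial_lv_i)^{2k+2}=-(2k+1)\sum_{i,l}\int\Psi(v_i)(\partial_lv_i)^{2k}\,\partial_l^2v_i\le C\|\nabla v\|^2.\qquad\square
$$

The last lemma is proved in the appendix.

**Lemma 2.4.** *Let $z$ be smooth on $[0,T]\times X$, with $z(0)=z_t(0)=0$ and $\|z(t)\|_{C^{3,1/2}}+\|z_{tt}(t)\|_{C^{1,1/2}}\le\Lambda$ for all $t$. Then $[z]_T\le C(n)\Lambda T^{1/4}$.*

## 3. Estimates and the presence of regular solutions

In Section 3.1 we prove an $L^2$ estimate for linear equations whose weight is a power of the length of a Lipschitz vector field. In Section 3.2 we apply it to the derivatives of a solution, and in Section 3.3 to the difference of two solutions.

### 3.1. The linear estimate

**Definition 3.1.** Let $\varkappa\ge2$ and $M\ge1$. Let $V:\overline{Q_T}\to\mathbb R^d$ be such that $V$ and $V_t$ are bounded and Lipschitz, and $\inf|V|>0$. Put
$$
r=|V|,\qquad \omega=V/r,\qquad a=r^\varkappa.
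$$
Let $A$ be a Lipschitz field of symmetric linear maps of $\mathbb R^{N\times n}$. The pair $(V,A)$ is *$(\varkappa,M)$-admissible* if there is a field $B$ of symmetric maps such that, almost everywhere,
$$
r+|\nabla V|+|\nabla V_t|\le M,\qquad |V_{tt}|\le Mr,\tag{3.1}
$$
$$
aI\le A\le MaI,\qquad aI\le B\le MaI,\qquad \Big|A_t-\frac{r_t}{r}B\Big|\le Ma|\omega_t|.\tag{3.2}
$$
The last inequality refers to the operator norm.

Thus $a(t,\cdot)\in\mathcal Z^\varkappa$ uniformly in $t$. None of the constants below depends on $\inf|V|$. We write $|Z|_A^2=AZ\cdot Z$ and $c=\sqrt{Ma}$. By the Cauchy–Schwarz inequality,
$$
|AZ\cdot(y\otimes\xi)|\le c\,|Z|_A|y||\xi|\qquad\text{for }Z\in\mathbb R^{N\times n},\ y\in\mathbb R^N,\ \xi\in\mathbb R^n.\tag{3.3}
$$

**Theorem 2** (Linear estimate). *There is $T_0=T_0(\varkappa,M)\in(0,1)$ with the following property. Let $T\le T_0$, let $(V,A)$ be $(\varkappa,M)$-admissible, let $w\in H^2(Q_T;\mathbb R^N)$, and put $g=w_{tt}-\operatorname{div}(A\nabla w)$. Assume that*
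$$
|g|\le L\sqrt a\,|\nabla w|+h,\qquad |G|\le\sqrt a\,h,\qquad |g-\operatorname{div}G|\le h\tag{3.4}
$$
*for some $L\ge0$, $h\in L^2(Q_T)$ and $G\in L^2(0,T;H^1(X;\mathbb R^{N\times n}))$. Then, for $t\in[0,T]$,*
$$
\|w(t)\|^2\le C(\varkappa,M,L)\Big(\|w(0)\|_{H^1}^2+\|w_t(0)\|^2+\int_0^t\|h(s)\|^2ds\Big).
$$

We first construct the time function.

**Lemma 3.2.** *There are $T_0\in(0,1)$ and $C$, depending only on $\varkappa$ and $M$, such that for every admissible pair on $Q_T$, $T\le T_0$, there is a Lipschitz function $\tau$ satisfying almost everywhere:*

*(a) $|\tau|\le C$, $\ c|\nabla\tau|\le C$ and $\ \tau_t\ge2c|\nabla\tau|$;*

*(b) $A_t\ge0$ on $\{\tau\ge0\}$;*

*(c) $A_t\le2M\tau_tA$ on $\{\tau\le2\}$.*

*Proof.* Define the Lipschitz functions
$$
m=(|V|^2+|V_t|^2)^{1/2},\qquad \Theta=\frac{r_t}{m}=\omega\cdot\frac{V_t}m\in(-1,1).
$$
We have $|\nabla\omega|\le M/r$ and $|\nabla(V_t/m)|\le M/m\le M/r$, so $|\nabla\Theta|\le2M/r$. The decay of the weight now enters as in (1.2). Since $\varkappa\ge2$ and $r\le M$,
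$$
c|\nabla\Theta|\le2M^{3/2}r^{\varkappa/2-1}\le C_0:=2M^{(\varkappa+1)/2}.\tag{3.5}
$$

Next, $r\omega_t=V_t-r_t\omega$, whence
$$
r^2|\omega_t|^2=|V_t|^2-r_t^2=m^2(1-\Theta^2)-r^2.\tag{3.6}
$$
Together with (3.1), this gives
$$
r_{tt}=r|\omega_t|^2+\omega\cdot V_{tt}\ge\frac{m^2}{r}(1-\Theta^2)-2Mr,\qquad |m_t|=\frac{|V_t\cdot(V+V_{tt})|}{m}\le2Mr.
$$
Therefore
$$
\Theta_t=\frac{r_{tt}-\Theta m_t}{m}\ge\frac mr(1-\Theta^2)-4M.\tag{3.7}
$$

Set $\theta=M/\sqrt{1+M^2}$, $\eta=(1-\theta)/4$, $T_0=\eta/(4M+2C_0)$, and
$$
\tau=\frac1\eta\big(\Theta+(4M+2C_0)t-\theta-\eta\big).
$$
By (3.7),
$$
\eta\tau_t\ge\frac mr(1-\Theta^2)+2C_0,\tag{3.8}
$$
and *(a)* follows from (3.5).

By (3.2) and (3.6),
$$
\Big|A_t-\frac mr\Theta B\Big|\le Ma\,\frac mr\sqrt{1-\Theta^2}.\tag{3.9}
$$
If $|\Theta|\ge\theta$, then $|\Theta|\ge M\sqrt{1-\Theta^2}$. As $B\ge aI$, we get $A_t\ge0$ where $\Theta\ge\theta$, and $A_t\le0$ where $\Theta\le-\theta$. For $t\le T_0$, the inequality $\tau\ge0$ implies $\Theta\ge\theta$. This proves *(b)*.

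If $\tau\le2$, then $\Theta\le\theta+3\eta=1-\eta$. Where $\Theta\le-\theta$, *(c)* holds because $A_t\le0$ and $\tau_t>0$. At the remaining points $|\Theta|\le1-\eta$, so $1-\Theta^2\ge\eta$, and (3.8) gives $\tau_t\ge m/r$. By (3.9),
$$
A_t\le2Ma\frac mr\,I\le2M\tau_tA.\qquad\square
$$

*Proof of Theorem 2.* Let $\tau$ be given by Lemma 3.2, and put
$$
D=\|w(0)\|_{H^1}^2+\|w_t(0)\|^2+\int_0^T\big(\|h\|^2+\|w\|^2\big)\,dt.
$$
It suffices to prove that $\|w(T)\|^2\le CD$. Indeed, we may then replace $T$ by any smaller time and apply Gronwall's lemma. Double integrals are taken over $Q_T$ unless indicated otherwise. The integrations by parts are justified because $w\in H^2(Q_T)$ and all weights are bounded and Lipschitz.

*Step 1: the region $\{\tau\le1\}$.* Let
$$
E=|w_t|^2+|\nabla w|_A^2+|w|^2,\qquad \psi(s)=(2-s)_+^2e^{-8Ms}.
$$
Then $\psi\in C^1$ and $-\psi'\ge8M\psi\ge0$. For almost every $t$,
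$$
\begin{aligned}
\frac d{dt}\int_X\psi(\tau)E={}&\int_X\psi'(\tau)\big(\tau_tE-2A\nabla w\cdot(w_t\otimes\nabla\tau)\big)\\
&+\int_X\psi(\tau)\big(A_t\nabla w\cdot\nabla w+2w_t\cdot(g+w)\big).
\end{aligned}
$$
By (3.3) and *(a)*,
$$
2|A\nabla w\cdot(w_t\otimes\nabla\tau)|\le c|\nabla\tau|E\le\tfrac12\tau_tE.
$$
By *(c)*,
$$
\psi(\tau)A_t\nabla w\cdot\nabla w\le2M\psi(\tau)\tau_tE\le\tfrac14|\psi'(\tau)|\tau_tE.
$$
The first inequality in (3.4) gives $2w_t\cdot(g+w)\le CE+h^2$. As $\tau$ is bounded, we arrive at
$$
\frac d{dt}\int_X\psi(\tau)E+\frac14\int_X|\psi'(\tau)|\tau_tE\le C\int_X\psi(\tau)E+C\|h\|^2.
$$
Both $\psi$ and $|\psi'|$ are bounded below by a positive constant on $(-\infty,1]$. Gronwall's lemma yields
$$
\int_{\{\tau(T,\cdot)\le1\}}|w(T)|^2\,dx+\iint_{\{\tau\le1\}}\tau_tE\le CD.\tag{3.10}
$$

*Step 2: the region $\{\tau\ge1\}$.* Fix a smooth nondecreasing function $\chi$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, and put $\zeta=\chi(\tau)$. By Lemma 3.2 and (3.10),
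$$
\zeta_t\ge2c|\nabla\zeta|,\qquad c|\nabla\zeta|\le C,\qquad \zeta A_t\ge0,\qquad \iint\zeta_tE\le CD.\tag{3.11}
$$
Let
$$
W(t,x)=\int_t^Te^{-s}w(s,x)\,ds,
$$
so that $w=-e^tW_t$ and $W(T)=0$. For almost every $x$ we have $\sup_t|W|^2\le\int_0^T|w|^2dt$ and $\int_0^T\zeta_t\,dt\le1$. Hence
$$
\|W(0)\|^2+\iint(1+\zeta_t)|W|^2\le3D.\tag{3.12}
$$

We multiply $w_{tt}-\operatorname{div}(A\nabla w)=g$ by $\zeta W$ and integrate. Two integrations by parts in time give
$$
\begin{aligned}
\iint\zeta\,w_{tt}\cdot W={}&-\int_X(\zeta\,w_t\cdot W)(0)-\iint\zeta_t\,w_t\cdot W\\
&+\frac12\Big[\int_X\zeta e^{-t}|w|^2\Big]_{0}^{T}-\frac12\iint(\zeta_t-\zeta)e^{-t}|w|^2.
\end{aligned}
$$
By (3.11), (3.12) and the Cauchy–Schwarz inequality,
$$
\iint\zeta\,w_{tt}\cdot W\ge\frac1{2e}\int_X(\zeta|w|^2)(T)-CD.\tag{3.13}
$$

The term with the divergence equals
$$
\iint\zeta A\nabla w\cdot\nabla W+\iint A\nabla w\cdot(W\otimes\nabla\zeta).
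$$
By (3.3), (3.11) and (3.12), the second integral is bounded in modulus by $\iint\zeta_t\sqrt E\,|W|\le CD$. In the first we substitute $\nabla w=-e^t\nabla W_t$ and use $\zeta_t\ge0$ and $\zeta A_t\ge0$:
$$
\begin{aligned}
\iint\zeta A\nabla w\cdot\nabla W&=\frac12\int_X(\zeta|\nabla W|_A^2)(0)+\frac12\iint(\zeta e^tA)_t\nabla W\cdot\nabla W\\
&\ge\frac12\iint\zeta|\nabla W|_A^2.
\end{aligned}\tag{3.14}
$$

Finally, (3.4) and (3.11) give $|G||\nabla W|\le h|\nabla W|_A$ and $|G||\nabla\zeta|\le Ch$. Therefore
$$
\begin{aligned}
\iint\zeta\,g\cdot W&=\iint\zeta(g-\operatorname{div}G)\cdot W-\iint\zeta\,G\cdot\nabla W-\iint G\cdot(W\otimes\nabla\zeta)\\
&\le\frac12\iint\zeta|\nabla W|_A^2+CD.
\end{aligned}\tag{3.15}
$$

Combining (3.13)–(3.15), we obtain $\int_X(\zeta|w|^2)(T)\le CD$. Since $\zeta=1$ on $\{\tau\ge1\}$, this and (3.10) give $\|w(T)\|^2\le CD$. $\square$

### 3.2. Existence

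The equation itself provides admissibility. Below, an $n\times n$ matrix acts on $\mathbb R^{N\times n}$ row by row.

**Lemma 3.3.** *Let $p\ge4$ and $\delta\in(0,1]$. Let $u\in W^{3,\infty}(Q_T)$, with $[u]_T\le K$, solve either (2.2) or the equation in (1.1). Then*
$$
V=(\nabla u,\delta)\in\mathbb R^{n+1},\qquad A=A_\delta(\nabla u)
$$
*form a $(p-2,M)$-admissible pair with $M=M(n,p,K)$. Moreover,*
$$
r^{p-3}\le C(p,K)\sqrt a.\tag{3.16}
$$

*Proof.* The first bound in (3.1) is clear. Differentiating the equation and using (2.1), we get in both cases
$$
|V_{tt}|\le C\big(r^{p-2}|\nabla^3u|+r^{p-3}|\nabla^2u|^2\big)\le Cr,
$$
because $p\ge4$ and $r$ is bounded. With $\varkappa=p-2$ and $\omega'=\nabla u/r$ we have
$$
A=r^\varkappa(I+\varkappa\,\omega'\otimes\omega'),\qquad A_t=\frac{r_t}r\,\varkappa A+\varkappa r^\varkappa(\omega'_t\otimes\omega'+\omega'\otimes\omega'_t).
$$
So (3.2) holds with $B=\varkappa A$. Inequality (3.16) follows from $p-3\ge(p-2)/2$. $\square$

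We write $T_0(K)$ for the time given by Theorem 2 for this pair. It depends only on $n$, $p$ and $K$.

**Proposition 3.4.** *Let $k\ge k_0$ and $p>2$ satisfy (1.3), and let $\delta\in(0,1]$. Let $u$ be a smooth solution of (2.2) with compact support in $[0,T]\times X$. If $[u]_T\le K$ and $T\le T_0(K)$, then*
$$
\sup_{t\le T}\|u(t)\|_{H^k}\le C(n,p,k,K)\big(\|u(0)\|_{H^{k+1}}+\|u_t(0)\|_{H^k}\big).
$$

*Proof.* Condition (1.3) implies $p\ge4$. Put $v=\nabla u$ and $w=\nabla^ku$, and take $(V,A)$ from Lemma 3.3. By the chain rule, each component of $w_{tt}=\nabla^k\operatorname{div}F_\delta(v)$ is a sum of components of tensors
$$
D^jF_\delta(v)\otimes\nabla^{l_1}v\otimes\dots\otimes\nabla^{l_j}v,\qquad l_i\ge1,\quad l_1+\dots+l_j=k+1.\tag{3.17}
$$
The terms with $j=1$ add up to
$$
A:\nabla^2w=\operatorname{div}(A\nabla w)-(\operatorname{div}A)\cdot\nabla w.
$$
If some $l_i$ equals $k$, then $j=2$ and the other index is $1$. Thus
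$$
g:=w_{tt}-\operatorname{div}(A\nabla w)=\sum_{i=1}^nb_i\,\partial_iw+R.
$$
Here the entries of the matrices $b_i$ are linear combinations of components of $D^2F_\delta(v)\otimes\nabla v$, and $R$ collects the terms (3.17) in which all $l_i\le k-1$. By (2.1) and (3.16),
$$
|b_i|\le Cr^{p-3}\le C\sqrt a,\qquad |\nabla b_i|\le C(r^{p-4}+r^{p-3})\le C.
$$
Consequently, (3.4) holds with $G=(b_1w,\dots,b_nw)$ and $h=C|w|+|R|$.

We claim that
$$
\|R\|\le C\|u\|_{H^k}.\tag{3.18}
$$
Consider first a term whose coefficient $D^jF_\delta(v)$ is bounded uniformly in $\delta$. The factors with $l_i\le2$ are bounded. If there are no other factors, we estimate one of them in $L^2$. Otherwise, let $J=\{i:l_i\ge3\}$. Then
$$
\sum_{i\in J}(l_i-2)\le k-3.
$$
This follows from $l_i\le k-1$ when $J$ has one element, and from $\sum l_i=k+1$ when it has more. Lemma 2.2, applied to $f=\nabla^3u$, bounds the $L^2$ norm of the term by $C\|u\|_{H^k}$.

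If $p$ is even or $p\ge k+2$, all the coefficients are bounded. If $k+\frac32<p<k+2$, then by (2.1) the only exception is $j=k+1$. That term is at most $Cr^{p-k-2}|\nabla v|^{k+1}$, and Lemma 2.3 *(ii)* applies with $\sigma=2(k+2-p)\in(0,1)$. This proves (3.18).

Theorem 2 now estimates $\|\nabla^ku(t)\|$. The norm $\|u(t)\|$ is estimated by integrating $\|u_{tt}\|\le C\|u\|_{H^2}$ twice. Together,
$$
\|u(t)\|_{H^k}^2\le C\Big(\|u(0)\|_{H^{k+1}}^2+\|u_t(0)\|_{H^k}^2+\int_0^t\|u(s)\|_{H^k}^2\,ds\Big),
$$
and Gronwall's lemma completes the proof. $\square$

*Proof of existence in Theorem 1 (i).* Condition (1.3) holds also with $k_0$ in place of $k$. Fix $S>\|u_0\|_{H^{k_0+1}}+\|u_1\|_{H^{k_0}}$. Choose $u_0^\delta,u_1^\delta\in C_c^\infty(X)$ that satisfy the same bound and converge to $(u_0,u_1)$ in $H^{k+1}\times H^k$ as $\delta\to0$. Let $u^\delta$ be the corresponding solution from Lemma 2.1. Since $H^{k_0}\subset C^{3,1/2}$, there is $K=K(n,S)$ such that
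$$
[u_0^\delta+tu_1^\delta]_1\le K-2.
$$

Suppose that $T'<T_\delta$, $T'\le T_0(K)$ and $[u^\delta]_{T'}\le K$. Proposition 3.4 with $k_0$ bounds $u^\delta(t)$ in $C^{3,1/2}$ for $t\le T'$. The maps $A_\delta$ are bounded in $C^2_{\rm loc}$ uniformly in $\delta$, so $u^\delta_{tt}=A_\delta(\nabla u^\delta):\nabla^2u^\delta$ is bounded in $C^{1,1/2}$. Lemma 2.4, applied to $z=u^\delta-u_0^\delta-tu_1^\delta$, gives
$$
[u^\delta]_{T'}\le K-2+C_1(T')^{1/4},\qquad C_1=C_1(n,p,S).
$$

Set $T=\min\{T_0(K),C_1^{-4}\}$. The function $T'\mapsto[u^\delta]_{T'}$ is continuous and starts at a value at most $K-2$. By the last display, it stays at most $K-1$ for all $T'\le T$ with $T'<T_\delta$. The equation then bounds $u^\delta_{tt}$, and hence $u^\delta_t$. Lemma 2.1 shows that $T_\delta>T$.

By Proposition 3.4, the family $(u^\delta)$ is bounded in $L^\infty(0,T;H^k)$. The equation, its first derivatives and the bound $[u^\delta]_T\le K$ show that it is also bounded in $W^{3,\infty}(Q_T)\cap H^2(Q_T)$. A subsequence converges in $C^2$ on compact subsets of $[0,T]\times X$. The limit $u$ solves (1.1), has the stated regularity, and satisfies $[u]_T\le K$. $\square$

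### 3.3. Uniqueness and stability

The next result completes the proof of Theorem 1 *(i)*.

**Theorem 3** (Stability). *Let $p\ge4$. Let $u\in W^{3,\infty}(Q_T)\cap H^2(Q_T)$ and $\tilde u\in W^{2,\infty}(Q_T)\cap H^2(Q_T)$ solve the equation in (1.1), with $[u]_T\le K$ and $T\le T_0(K)$. Then*
$$
\sup_{t\le T}\|\tilde u(t)-u(t)\|\le C\big(\|\tilde u(0)-u(0)\|_{H^1}+\|\tilde u_t(0)-u_t(0)\|\big),
$$
*where $C$ depends only on $n$, $p$, $K$ and a bound for $\|\tilde u\|_{W^{2,\infty}}$.*

*Proof.* Put $w=\tilde u-u$ and $v=\nabla u$. For $\delta\in(0,1]$, take $(V,A)$ from Lemma 3.3. Define
$$
\mathcal N(\xi,y)=F_0(\xi+y)-F_0(\xi)-DF_0(\xi)y-\tfrac12D^2F_0(\xi)[y,y].
$$
Since $F_0\in C^3$, we have $\mathcal N\in C^1$ and $|D_\xi\mathcal N|+|D_y\mathcal N|\le C|y|^2$ on bounded sets. Subtracting the two equations gives
$$
w_{tt}-\operatorname{div}(A\nabla w)=\operatorname{div}G+\operatorname{div}\mathcal N(v,\nabla w)+\rho_\delta,
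$$
where
$$
G=\tfrac12D^2F_0(v)[\nabla w,\nabla w],\qquad \rho_\delta=\operatorname{div}\big((A_0(v)-A_\delta(v))\nabla w\big).
$$
The functions $\nabla v$ and $\nabla^2w$ are bounded. By (2.1) and (3.16),
$$
|G|\le C\sqrt a\,|\nabla w|^2,\qquad |\operatorname{div}G|\le C\sqrt a\,|\nabla w|+C|\nabla w|^2,\qquad |\operatorname{div}\mathcal N(v,\nabla w)|\le C|\nabla w|^2.
$$
So (3.4) holds with $h=C|\nabla w|^2+|\rho_\delta|$, and Lemma 2.3 *(i)* gives $\|h\|\le C\|w\|+\|\rho_\delta\|$. Moreover, $\rho_\delta\to0$ in $L^2(Q_T)$, because $A_\delta\to A_0$ in $C^1_{\rm loc}$ and $w\in H^2(Q_T)$. We apply Theorem 2, let $\delta\to0$, and conclude by Gronwall's lemma. $\square$

By interpolation, the solution map of Theorem 1 *(i)* is Hölder continuous from bounded subsets of $H^{k+1}\times H^k$ into $L^\infty(0,T;H^s)$ for every $0\le s<k$.

## 4. Sharpness

Theorem 1 *(ii)* follows from the two propositions below. The first shows that the restriction $\varkappa=p-2\ge2$, which comes from (1.2), cannot be removed. We denote by $B_1$ the unit ball centred at the origin.

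**Proposition 4.1.** *Let $2<p<4$, let $u_1=0$, and let $u_0\in C_c^\infty(X)$ equal $|x|^2/2$ on $B_1$. Then (1.1) has no solution in $C^2([0,T]\times X)$ for any $T>0$.*

*Proof.* Suppose that $u$ is such a solution. For small $\lambda>0$, define on $[0,1]\times\overline{B_1}$
$$
z^\lambda(t,x)=\lambda^{-2}u(\lambda^{2-p/2}t,\lambda x)-\tfrac12|x|^2.
$$
The equation is invariant under this scaling, so
$$
z^\lambda(t,x)=\int_0^t(t-s)\,A_0\big(x+\nabla z^\lambda(s,x)\big):\big(I+\nabla^2z^\lambda(s,x)\big)\,ds.\tag{4.1}
$$
Since $p<4$ and $\nabla^2u$ is continuous at $(0,0)$, we have $\varepsilon_\lambda:=\sup|\nabla^2z^\lambda|\to0$ as $\lambda\to0$.

Let $\varepsilon_\lambda\le1$. As long as $|\nabla z^\lambda|\le1$ on $[0,t]\times\overline{B_1}$, formula (4.1) gives $|z^\lambda|\le Ct^2$ there. Interpolating between $z^\lambda$ and $\nabla^2z^\lambda$, we get
$$
|\nabla z^\lambda|\le C(t^2+\varepsilon_\lambda)\quad\text{on }[0,t]\times\overline{B_1}.
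$$
By continuity, there is $t_1>0$ such that this bound holds for all $t\le t_1$ and all small $\lambda$.

The map $A_0$ is continuous, and $\operatorname{tr}A_0(x)=(n+p-2)|x|^{p-2}$. Hence we may fix $t>0$ so that, for all small $\lambda$, the factor multiplying $t-s$ in (4.1) differs from $(n+p-2)|x|^{p-2}$ by at most $\frac14$. Then
$$
\varepsilon_\lambda\ge z^\lambda(t,e_1)+z^\lambda(t,-e_1)-2z^\lambda(t,0)\ge\frac{t^2}2\big(2(n+p-2)-1\big)\ge\frac{t^2}{2}.
$$
This contradicts $\varepsilon_\lambda\to0$. $\square$

**Proposition 4.2.** *Let $k\ge k_0$, and let $p\in(4,k+\frac32]$ not be an even integer. Let $u_1=0$, and let $u_0\in C_c^\infty(X)$ equal $x_1^2/2$ on $B_1$. Then (1.1) has no solution in $C^2([0,T]\times X)\cap L^\infty(0,T;H^k)$ for any $T>0$.*

*Proof.* Suppose that $u$ is such a solution. By weak compactness, $u(t)$ is bounded in $H^k\subset C^{3,1/2}$ for all $t\in[0,T]$. We differentiate in $x$ the identity
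$$
u(t)-u_0=\int_0^t(t-s)\,\big(A_0(\nabla u):\nabla^2u\big)(s)\,ds.\tag{4.2}
$$
As in Lemma 3.3, the gradient of $A_0(\nabla u):\nabla^2u$ is bounded by $C|\nabla u|$. Thus
$$
|\nabla u(t,x)|\le|\nabla u_0(x)|+C\int_0^t|\nabla u(s,x)|\,ds.
$$

Write $x=(x_1,x')$. By Gronwall's lemma, $\nabla u(t,0,x')=0$ for all $t$ and all $|x'|<1$. Differentiating in $x'$ and using the symmetry of the Hessian, we find
$$
\nabla^2u(t,0,x')=\beta(t,x')\,e_1\otimes e_1,
$$
where $\beta$ is continuous and $\beta(0,x')=1$. Choose $t_0\in(0,T]$ such that $\beta\ge\frac12$ for $t\le t_0$ and $|x'|\le\frac12$. Uniformly in this range, as $x_1\to0$,
$$
\nabla u=x_1\big(\beta e_1+O(|x_1|)\big),\qquad \nabla^2u=\beta\,e_1\otimes e_1+O(|x_1|).
$$
Since $A_0$ is even and homogeneous of degree $p-2$, it follows that
$$
A_0(\nabla u):\nabla^2u=(p-1)\beta^{p-1}|x_1|^{p-2}+O(|x_1|^{p-1}).
$$

By Fubini's theorem we can fix $x'$ with $|x'|\le\frac12$ such that $f(y)=(u(t_0)-u_0)(y,x')$ belongs to $H^k(-\frac12,\frac12)$. By (4.2),
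$$
f(y)=\gamma|y|^{p-2}+O(|y|^{p-1})\qquad\text{for some }\gamma>0.
$$
On the other hand, Taylor's formula with integral remainder and the Cauchy–Schwarz inequality give $f(y)=P(y)+o(|y|^{k-1/2})$ for a polynomial $P$. As $p-2\le k-\frac12$, we conclude that $P(y)/|y|^{p-2}\to\gamma$ as $y\to0$ from either side. The lowest-order term of $P$ therefore has degree $p-2$, and this degree is even. This contradicts the assumption on $p$. $\square$

## 5. Generalizations

The argument of Section 3 requires neither homogeneity nor a scalar unknown. We illustrate this with the wave system associated with a double phase energy,
$$
u_{tt}=\operatorname{div}\big(|\nabla u|^{p-2}\nabla u+\mu(x)|\nabla u|^{q-2}\nabla u\big),\qquad u:Q_T\to\mathbb R^N.\tag{5.1}
$$
No upper bound on $q-p$ is needed.

**Theorem 4** (Double phase systems). *Let $k\ge k_0$ and $2<p\le q$, and assume that each of $p$ and $q$ satisfies (1.3). Let $\mu\ge0$ be smooth and bounded together with all its derivatives. Then the conclusions of Theorem 1 (i) and Theorem 3 hold for (5.1), with times and constants depending also on $N$, $q$ and $\mu$.*

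*Proof.* For $\xi\in\mathbb R^{N\times n}$ and $r=(|\xi|^2+\delta^2)^{1/2}$, we use
$$
F_\delta(x,\xi)=(r^{p-2}+\mu(x)r^{q-2})\,\xi.
$$
The map $D_\xi F_\delta$ is symmetric and, for $\delta>0$, positive definite, so Lemma 2.1 remains valid. Three arguments need modification.

In Lemma 3.3 we now have $A=A^{(p)}+\mu A^{(q)}$, where $A^{(s)}=r^{s-2}(I+(s-2)\,\omega'\otimes\omega')$. Since $r$ is bounded, $0\le\mu r^{q-2}\le Cr^{p-2}$. Thus (3.2) holds with $\varkappa=p-2$ and
$$
B=(p-2)A^{(p)}+(q-2)\mu A^{(q)}.
$$
The new terms in $V_{tt}$ are $O(r^{q-3})$, so (3.1) holds too.

In Proposition 3.4, the terms of the $q$-phase in which $\mu$ is not differentiated are treated like those of the $p$-phase. The other terms have the form
$$
\partial_x^\alpha D_\xi^jF_\delta\otimes\nabla^{l_1}v\otimes\dots\otimes\nabla^{l_j}v,\qquad \alpha\ne0,\quad |\alpha|+\sum l_i=k+1.
$$
If $j=1$ and $l_1=k$, the coefficient is $O(r^{q-2})$ and has bounded gradient, so it can be included in the $b_i$. If $j=0$, the term is bounded by $C|v|$. In all remaining cases $j\le k$ and $l_i\le k-1$. The coefficient is then bounded, and the proof of (3.18) applies.

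In Theorem 3, the explicit dependence of $G$ and $\mathcal N$ on $x$ adds terms bounded by $C|\nabla w|^2$ to their divergences. These are already allowed for in $h$.

The rest of Sections 3.2 and 3.3 is unchanged. $\square$

## Appendix

*Proof of Lemma 2.4.* Let $z=\sum_{j\ge0}z_j$ be a Littlewood–Paley decomposition in $x$. The assumptions give
$$
\|z_j(t)\|_{L^\infty}\le C\Lambda2^{-7j/2},\qquad \|\partial_t^2z_j(t)\|_{L^\infty}\le C\Lambda2^{-3j/2}.
$$
If $t\le2^{-j}$, we integrate the second bound once and twice, starting from time $0$. If $t>2^{-j}$, Taylor's formula on $[t-2^{-j},t]$ gives
$$
\|\partial_tz_j(t)\|_{L^\infty}\le2^{j+1}\sup_s\|z_j(s)\|_{L^\infty}+2^{-j}\sup_s\|\partial_t^2z_j(s)\|_{L^\infty}\le C\Lambda2^{-5j/2}.
$$
In both cases,
$$
2^{3j}\|z_j(t)\|_{L^\infty}+2^{2j}\|\partial_tz_j(t)\|_{L^\infty}\le C\Lambda2^{-j/2}\min\{1,2^jt\}\le C\Lambda2^{-j/4}t^{1/4}.
$$
Bernstein's inequality and summation over $j$ complete the proof. $\square$
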